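\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}{\int_0^{\infty}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A gauged Schr\"odinger equation at and below the threshold]{Standing waves for a gauged nonlinear Schr\"odinger equation at and below the threshold frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern-Simons-Schr\"odinger equation, vortices, mountain pass, blow-up analysis.}
\subjclass[2020]{35J20, 35Q55.}

\begin{document}

\begin{abstract}
We study radial standing waves of the Chern-Simons-Schr\"odinger equation with exponent $p\in(1,3)$ and a vortex of order $N\ge0$. The energy is known to be bounded from below exactly when the frequency is at least an explicit value $\omega_0$, and solutions are known for almost every smaller positive frequency. We compute the energy level at infinity for $\omega=\omega_0$ and prove that the infimum lies strictly below it, so that it is attained. We also obtain a positive solution for every $\omega\in(0,\omega_0)$, three positive solutions for $\omega$ slightly below $\omega_0$, and a nonexistence bound independent of $N$.
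\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Chern-Simons-Schr\"odinger system
\begin{equation}\label{system}
\begin{array}{l}
iD_0\phi+(D_1D_1+D_2D_2)\phi+|\phi|^{p-1}\phi=0,\\
\partial_0A_1-\partial_1A_0={\rm Im}(\bar\phi D_2\phi),\\
\partial_0A_2-\partial_2A_0=-{\rm Im}(\bar\phi D_1\phi),\\
\partial_1A_2-\partial_2A_1=\frac12|\phi|^2,
\end{array}
\end{equation}
which goes back to Jackiw and Pi \cite{JP}. The unknowns are a field $\phi:\R\times\R^2\to\mathbb C$ and real potentials $A_0,A_1,A_2$, and $D_\mu=\partial_\mu+iA_\mu$.

A standing wave with frequency $\omega>0$ and a vortex of order $N\in\{0,1,2,\dots\}$ has the form $\phi=u(r)e^{i(N\vartheta+\omega t)}$ in polar coordinates. Byeon, Huh and Seok \cite{BHS,BHS2} reduced \eqref{system}, for such waves, to the nonlocal equation
\begin{equation}\label{eq}
-u''-\frac{u'}{r}+\Big(\omega+a_u^2(r)+\int_r^\infty a_u(s)u^2(s)\,ds\Big)u=|u|^{p-1}u,
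\end{equation}
where
\[
h_u(r)=\frac12\int_0^r su^2(s)\,ds,\qquad a_u(r)=\frac{h_u(r)-N}{r}.
\]
Let $\CH$ be the Hilbert space of radial functions $u\in H^1(\R^2)$ such that
\[
\|u\|^2=\ip\Big(|u'|^2+u^2+\frac{N^2}{r^2}u^2\Big)r\,dr<\infty .
\]
By a solution of \eqref{eq} we mean a critical point in $\CH$ of
\[
I_\omega(u)=\ip\Big[\frac12\big(|u'|^2+\omega u^2+a_u^2u^2\big)-\frac{|u|^{p+1}}{p+1}\Big]r\,dr,
\]
which is the usual energy divided by $2\pi$. A solution is called positive if $u(r)>0$ for all $r>0$.

For $p\ge3$ we refer to \cite{BHS,BHS2}. From now on $p\in(1,3)$. In this range the global behavior of $I_\omega$ was found by Pomponio and Ruiz \cite{PR} for $N=0$, and by Jiang, Pomponio and Ruiz \cite{JPR} for $N\ge1$. Let $w_\lambda$ be the positive even solution in $H^1(\R)$ of $-w''+\lambda w=w^p$, let $m=\int_\R w_1^2$, and put
\begin{equation}\label{w0}
k=\Big(\frac{12(p-1)}{m^2(p+3)}\Big)^{\frac{p-1}{2(3-p)}},\qquad \omega_0=\frac{2(3-p)}{p+3}\,k<k .
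\end{equation}
Theorem 1.1 of \cite{PR,JPR} says that $I_\omega$ is unbounded from below for $\omega<\omega_0$ and coercive for $\omega>\omega_0$, while $I_{\omega_0}$ has a finite negative infimum and is not coercive. Theorem 1.2 of the same papers gives two positive solutions for $\omega$ in an interval $(\omega_0,\tilde\omega)$, one positive solution for \emph{almost every} $\omega\in(0,\omega_0)$, and only the zero solution for large $\omega$. For $N=0$, multiple solutions are obtained in \cite{CDPS} when a coupling constant is small, which here amounts to small $\omega$, and solutions concentrating near the boundary of a large ball are built in \cite{PR2}. See the introduction of \cite{AP} for a later account.

These results do not decide whether the infimum of $I_{\omega_0}$ is attained, or whether the exceptional null set of frequencies is empty. To our knowledge both questions have remained open, even for $N=0$. We answer them for all $p\in(1,3)$ and all $N\ge0$. Define
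\begin{equation}\label{defz}
F(t)=\frac{\int_{-\infty}^tw_k^2}{\int_\R w_k^2},\qquad z=\sqrt{k-\omega_0}\int_\R F(1-F)\,dt,
\end{equation}
and
\begin{equation}\label{ell}
\ell=\min_{\CH}I_k-(k-\omega_0)(N+z)<0 .
\end{equation}
The minimum in \eqref{ell} exists because $k>\omega_0$. We prove two theorems.

\begin{theorem}\label{teo1}
At the threshold frequency:
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\liminf_{\|u\|\to\infty}I_{\omega_0}(u)=\ell$;
\item $\inf I_{\omega_0}<\ell$, every minimizing sequence is relatively compact in $\CH$, and the infimum is attained at a positive solution of \eqref{eq}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{teo2}
There exists $\hat\omega\in(0,\omega_0)$ such that:
\begin{enumerate}[label=(\roman*)]
\item if $\omega\ge\big(\frac{2(p-1)}{p+1}\big)^{\frac{p-1}{3-p}}$, then $u=0$ is the only solution of \eqref{eq}, whatever $N$ is;
\item for every $\omega\in(0,\omega_0)$, \eqref{eq} has a positive solution with positive energy;
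\item for every $\omega\in(\hat\omega,\omega_0)$, \eqref{eq} has at least three positive solutions, two of them with negative energy.
\end{enumerate}
\end{theorem}

Together with \cite{PR,JPR}, this gives a positive solution for every $\omega\in(0,\tilde\omega)$, and shows that $I_\omega$ has a global minimizer if and only if $\omega\ge\omega_0$. We do not know whether there is a second positive solution at $\omega=\omega_0$. For $p\le2$ we shall see that $\min I_k=0$, so that $\ell$ is explicit.

The main tool is a description of unbounded sequences of positive solutions. They develop rings of diverging radius, with profile $w_\lambda$, and each isolated ring obeys a balance law, in the spirit of the condition that locates concentration spheres in \cite{AMN}. From this law we deduce that, if there are two or more rings, the energy is very concave along some segment through the solution. A single ring forces $\omega=\omega_0$.

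Very concave segments can be avoided in the mountain-pass scheme, and this removes the words ``almost every''. The strategy of adding second order information to the monotonicity trick of Struwe and Jeanjean \cite{Struwe,Jeanjean}, and then passing to the limit by blow-up, has been used for other equations with Morse index bounds, see \cite{BR,BCJS}. A bound on the index does not by itself exclude two rings, so we work with the descent paths instead, which is closer to \cite{Hofer}.

As for Theorem \ref{teo1}, the limit functional and the first two terms in the energy of a distant ring come from \cite{PR,JPR}. We place a minimizer of $I_k$ inside the ring, compute the third term, and show that it can always be made negative.

Section 2 collects known facts, estimates for solutions and some computations on the limit problem. Section 3 contains the asymptotic analysis and the proofs of both theorems.

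\section{Preliminaries}

The letters $C,c$ stand for positive constants, which may depend on $p$ and $N$. Lebesgue norms are taken in $\R^2$. We write
\[
\gamma=\frac{p-1}2\in(0,1),\qquad \theta=\frac{\gamma}{2+\gamma},\qquad \sigma=\frac{\gamma}{1-\gamma},
\]
\[
M(u)=\frac12\ip u^2r\,dr,\qquad D(u)=\ip\big(|u'|^2+a_u^2u^2\big)r\,dr .
\]
Thus $I_\tau=I_\omega+(\tau-\omega)M$. The next facts are proved in \cite{BHS,BHS2}, see also \cite[Section 2]{JPR}.

\begin{proposition}\label{known}
The functional $I_\omega$ is $C^1$ and weakly lower semicontinuous, and its critical points are classical solutions. If $N\ge1$, the functions in $\CH$ are continuous and vanish at $0$. Moreover,
\begin{align}
\ip u^4r\,dr&\le2D(u)&&\text{for all }u\in\CH,\label{ineq}\\
D(u)&=\frac{p-1}{p+1}\ip|u|^{p+1}r\,dr&&\text{for all solutions }u.\label{poho}
\end{align}
\end{proposition}

By uniqueness for ODEs, a nonnegative solution is either zero or positive. The following lemma is essentially contained in \cite{BHS2,JPR}.

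\begin{lemma}\label{basic}
Let $\omega>0$.
\begin{enumerate}[label=(\alph*)]
\item $I_\omega$ is $C^2$, and $I_\omega(u)\ge c\|u\|^2$ for small $\|u\|$.
\item A set on which $I_\omega$ and $M$ are bounded from above is bounded in $\CH$.
\item Bounded Palais-Smale sequences and bounded minimizing sequences of $I_\omega$ are relatively compact.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional is the sum of a quadratic form equivalent to $\|u\|^2$, the power term, and $K(u)=\frac12\ip(h_u^2-2Nh_u)u^2\,\frac{dr}r$. By the H\"older and Sobolev inequalities,
\[
\Big|\int_0^rsuv\,ds\Big|\le C\min\{\|u\|_{L^2}\|v\|_{L^2},\,r\|u\|_{L^4}\|v\|_{L^4}\},\quad \ip u^2dr\le C\|u\|_{H^1}^2 .
\]
Hence $K$ is a sum of continuous homogeneous polynomials of degrees $4$ and $6$ on the radial subspace of $H^1(\R^2)$. This gives (a).

From \eqref{ineq} and $\frac{|t|^{p+1}}{p+1}\le\frac{t^4}8+Ct^2$ we get $I_\omega\ge\frac14D-CM$. So on a set as in (b), $D$ and the $H^1$ norm are bounded, and then so is $N^2\ip u^2\frac{dr}r\le D-2K$.

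Since $\min\{1,|x|\}|x|^{-2}\in L^{3/2}(\R^2)$, the same estimates give $|K'(u)\varphi|\le C(\|\varphi\|_{L^4}+\|\varphi\|_{L^6})$ for $u$ in a bounded set. The embedding $\CH\subset L^q$ is compact for $2<q<\infty$ \cite{Strauss}. Therefore, along a weakly convergent sequence as in (c), the quadratic form converges to its value at the limit, and the convergence is strong.
\end{proof}

Let $V_u$ be the potential in \eqref{eq}, so that
\begin{equation}\label{V}
V_u(r)-a_u^2(r)=\omega+\int_r^\infty a_uu^2\,ds .
\end{equation}
We often drop the subscript $u$. Since $a'=u^2/2-a/r$, we have
\begin{equation}\label{V'}
V'=-\frac{2a^2}{r},\qquad V(r)=\omega+2\int_r^\infty\frac{a^2}{s}\,ds .
\end{equation}
In particular $V$ is nonincreasing and $V\ge\omega$, for every $N$. Using \eqref{V'} to differentiate $V_u$ with respect to $u$, we find for $\varphi\in C_c^\infty(0,\infty)$
\begin{equation}\label{second}
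I_\omega''(u)[\varphi,\varphi]=\ip\big(|\varphi'|^2+V_u\varphi^2-p|u|^{p-1}\varphi^2\big)r\,dr+4\ip\frac{a_u}{r^2}\Big(\int_0^rsu\varphi\,ds\Big)^2dr .
\end{equation}

For a positive solution $u$, set
\[
Z(u)=\{r\ge0:\ u(r)>0,\ u'(r)=0,\ u^{p-1}(r)\ge V(r)\}.
\]
This set is compact and nonempty. By \eqref{eq} it contains the radius of every local maximum point of $u$ in $\R^2$. The estimates below need no bound on the energy.

\begin{lemma}\label{apriori}
Let $\Lambda\subset(0,\infty)$ be compact. There are $C,c>0$ such that every positive solution with $\omega\in\Lambda$ satisfies $u\le C$ and, for $r\ge1$,
\begin{equation}\label{decay}
|a(r)|+V(r)\le C,\qquad u(r)+|u'(r)|\le Ce^{-c\dist(r,\,Z(u)\cup\{0\})}.
\end{equation}
\end{lemma}

\begin{proof}
If $a(r)\ge0$, then $a\ge0$ on $[r,\infty)$, and $a^2(r)\le V(r)$ by \eqref{V}. As $V$ is nonincreasing,
\begin{equation}\label{abound}
V(r)\le u(r_0)^{2\gamma}\quad\text{and}\quad a(r)\le u(r_0)^\gamma\qquad\text{if }r_0\in Z(u),\ r\ge r_0 .
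\end{equation}

Let $\mu=\max u=u(r_0)$ and $r_1=r_0+\mu^{-\gamma}$. From $(ru')'\ge-r\mu^p$ we get $u'(r)\ge-\mu^p(r-r_0)$ for $r>r_0$, so $u\ge\mu/2$ on $[r_0,r_1]$. Then $h(r_1)\ge\mu^{2-\gamma}r_1/16$, and \eqref{abound} gives
\[
\mu^{2-\gamma}/16-N\mu^\gamma\le a(r_1)\le\mu^\gamma .
\]
Thus $\mu^{2-2\gamma}\le16(N+1)$.

Next let $\alpha^{p-1}=\frac12\min\Lambda$, and let $(s_1,s_2)$ be a component of $\{r>0:u(r)>\alpha\}$. Its closure meets $Z(u)$, so by \eqref{abound}
\[
\tfrac14\alpha^2(s_2-s_1)s_2\le h(s_2)\le N+Cs_2 .
\]
Hence $s_2-s_1\le L$ for a uniform $L\ge1$. On each component $(t_1,t_2)$ of $\{r>0:\dist(r,Z(u)\cup\{0\})>L\}$ we then have $u\le\alpha$ and $-u''-u'/r+\frac\omega2u\le0$. If $c^2+c\le\frac12\min\Lambda$, the maximum principle gives
\[
u(r)\le\alpha\big(e^{-c(r-t_1)}+e^{-c(t_2-r)}\big)\quad\text{in }(t_1,t_2),
\]
without the last term if $t_2=\infty$. This is the estimate for $u$ in \eqref{decay}.

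Let $r_*=\min Z(u)$. If $r_*\le1$, the bound for $|a|+V$ follows from \eqref{abound} and $a\ge-N/r$. If $r_*>1$, the decay of $u$ gives $h\le C$ on $[0,r_*/2]$, while $h(r_*)\le Cr_*$. So $|a|\le C/r$ on $(0,r_*/2]$ and $|a|\le C$ on $[r_*/2,\infty)$, and $V(1)=V(r_*)+2\int_1^{r_*}a^2\frac{dr}r\le C$. Finally $|(ru')'|\le Cru$ for $r\ge1$, and the bound for $u'$ follows from the mean value theorem on $[r,r+1]$.
\end{proof}

We also need a lower bound for the mass of solutions with negative energy.

\begin{lemma}\label{mass}
If $u$ solves \eqref{eq} and $I_\omega(u)<0$, then $M(u)>N+\frac32$.
\end{lemma}

\begin{proof}
Write $M=M(u)$ and suppose $M\le N+\frac32$. Testing \eqref{eq} with $u$ gives $\ip|u|^{p+1}r\,dr=D+2\omega M+2\ip hau^2\,dr$. With \eqref{poho} and \eqref{ineq},
\[
2I_\omega(u)=D-2\ip hau^2\,dr\ge\frac12\ip u^4r\,dr-2\ip h(h-N)\frac{u^2}r\,dr .
\]
Put $s=h/M\in[0,1]$, $q(s)=(1-s)(1+s^2/2)$ and $G(h)=4h^2q(h/M)$. By completing a square and by Fubini's theorem, respectively,
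\[
\frac r2u^4\ge2\sqrt{G(h)}\,\frac{u^2}r-\frac{2G(h)}{r^3},\qquad \ip\frac{2G(h)}{r^3}\,dr=\frac12\ip G'(h)\frac{u^2}r\,dr .
\]
Since $h-N\le s(M-N)\le\frac32s$, we obtain
\[
2I_\omega(u)\ge4\ip\big(\sqrt{q(s)}-P(s)\big)\frac{hu^2}{r}\,dr,
\]
where $P=q+\frac12sq'+\frac34s=(1-s)(1+\frac14s+\frac54s^2)$. Now
\[
q-P^2=\frac{s(1-s)}{16}\big[(8-25s+25s^2)+s^2(6-15s+25s^2)\big]\ge0,
\]
because both quadratics have negative discriminant. Hence $I_\omega(u)\ge0$, a contradiction.
\end{proof}

We turn to the limit functional of \cite{PR},
\[
J_\omega(W)=\frac12\int_\R\big(|W'|^2+\omega W^2\big)+\frac1{24}\Big(\int_\R W^2\Big)^3-\frac1{p+1}\int_\R|W|^{p+1}.
\]
It is proved in \cite[Section 3]{PR} that
\begin{equation}\label{J>0}
J_{\omega_0}\ge0\quad\text{on }H^1(\R).
\end{equation}
Recall that $w_\lambda^{p-1}(t)=\lambda(1+\gamma)\sech^2(\gamma\sqrt\lambda\,t)$. With $d(\lambda)=\frac12\int_\R w_\lambda^2$, one has the standard relations
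\begin{equation}\label{rel}
d(\lambda)=\frac m2\lambda^{\frac1\gamma-\frac12},\qquad\frac12\int_\R|w_\lambda'|^2=\theta\lambda d(\lambda),\qquad\int_\R\frac{w_\lambda^{p+1}}{p+1}=\frac{2\theta}\gamma\lambda d(\lambda).
\end{equation}
Setting $d_0=d(k)$, we can rewrite \eqref{w0} as
\begin{equation}\label{k}
\frac{d(\lambda)}{\sqrt{3\theta\lambda}}=\Big(\frac\lambda k\Big)^{1/\sigma},\qquad d_0^2=3\theta k=k-\omega_0 .
\end{equation}
Note that $w_k^2\,dt=2d_0\,dF$. Since $F-\frac12$ is odd, an integration by parts gives
\begin{equation}\label{z}
z=2d_0\int_\R tF\,dF=2d_0\int_\R tF^2\,dF .
\end{equation}
One more constant will appear:
\[
\kappa=-\frac14+3d_0^2\int_\R t^2F^2\,dF-\frac{\gamma(\gamma+1)}2\,k\int_\R t^2\sech^2(\gamma\sqrt k\,t)\,dF .
\]

\begin{lemma}\label{constants}
For all $p\in(1,3)$ we have $\kappa\le\frac{19}{24}<\frac{15}4z^2$. If $p\le2$, then $\min I_k=0$.
\end{lemma}

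\begin{proof}
Let $f=F'$. By \eqref{rel}, $\int|f'|^2/f=4\theta k=\frac43d_0^2$. Moreover $\int(F-\frac12)^2f=\frac1{12}$. Two applications of the Cauchy-Schwarz inequality give
\[
\int_\R f^2=-\int_\R\Big(F-\frac12\Big)f'\le\frac{d_0}3,\qquad\frac{\pi^2}{64}=\Big(\int_\R\sqrt{F(1-F)}\,f\Big)^2\le\frac z{d_0}\cdot\frac{d_0}3 .
\]
As $\pi^4>97$, we get $\frac{15}4z^2\ge\frac{135\pi^4}{16384}>0.799>\frac{19}{24}$.

Let $\psi=\Gamma'/\Gamma$. For $\xi>0$ and $|s|<\xi$, Euler's beta integral reads $\int_\R e^{2sy}\sech^{2\xi}y\,dy=2^{2\xi-1}\Gamma(\xi+s)\Gamma(\xi-s)/\Gamma(2\xi)$. Therefore
\[
B_\xi:=\int_\R\sech^{2\xi}y\,dy=\frac{\sqrt\pi\,\Gamma(\xi)}{\Gamma(\xi+\frac12)},\qquad\int_\R y^2\sech^{2\xi}y\,dy=\frac{\psi'(\xi)}2B_\xi .
\]
We use the classical bounds $\frac1\xi+\frac1{2\xi^2}\le\psi'(\xi)\le\frac1\xi+\frac1{2\xi^2}+\frac1{6\xi^3}$. Take $\xi=1/\gamma>1$, so that $\theta=1/(2\xi+1)$. Since $F^2(t)+F^2(-t)\le1$,
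\[
3d_0^2\int_\R t^2F^2\,dF\le\frac92\theta k\int_\R t^2\,dF=\frac{9\xi^2\psi'(\xi)}{4(2\xi+1)}\le\frac98+\frac3{8\xi(2\xi+1)}\le\frac54 .
\]
The last term subtracted in the definition of $\kappa$ equals
\[
\frac{\xi(\xi+1)\psi'(\xi+1)}{2(2\xi+1)}\ge\frac14\Big(1-\frac1{(\xi+1)(2\xi+1)}\Big)\ge\frac5{24}.
\]
Hence $\kappa\le-\frac14+\frac54-\frac5{24}=\frac{19}{24}$.

Finally, by \eqref{ineq}, $I_k\ge0$ provided that $k\ge\max_{s>0}\big(\frac{s^\gamma}{1+\gamma}-\frac s2\big)$, that is,
\[
k^{1/\sigma}\ge2\gamma(1-\gamma)^{1/\sigma}(1+\gamma)^{-\xi}.
\]
By log-convexity of $\Gamma$, $m=(1+\gamma)^\xi\xi B_\xi\le(1+\gamma)^\xi\sqrt{\pi(\xi+1/2)}$. Thus $k^{1/\sigma}=\sqrt{12\theta}/m\ge\theta\sqrt{24/\pi}\,(1+\gamma)^{-\xi}$, and it is enough that $(2+\gamma)(1-\gamma)^{1/\sigma}\le\sqrt{6/\pi}$. If $p\le2$, then $\sigma\le1$ and $(1-\gamma)^{1/\sigma}=(1+\sigma)^{-1/\sigma}\le\frac12$. So the left side is at most $\frac54<\sqrt{6/\pi}$.
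\end{proof}

The last lemma of this section is algebraic. We call a triple $(\lambda,a_-,a_+)$ \emph{balanced} if
\[
\lambda>0,\qquad a_-\ge0,\qquad a_+=a_-+d(\lambda),\qquad a_-^2+a_-a_++a_+^2=3\theta\lambda .
\]

\begin{lemma}\label{algebra}
Let $(\lambda,a_-,a_+)$ be balanced. Then:
\begin{enumerate}[label=(\alph*)]
\item $\lambda-a_+^2\le\omega_0$;
\item if $\lambda-a_-^2\le\omega_0$, then $2a_+d'(\lambda)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y,\delta$ be the quotients of $a_-,a_+,d(\lambda)$ by $\sqrt{3\theta\lambda}$. Then $x^2+xy+y^2=1$, $\delta=y-x\in(0,1]$, and $\lambda=k\delta^\sigma$ by \eqref{k}.

(a) Since $\frac{3\theta}{1-3\theta}=\frac32\sigma$,
\[
\frac{\lambda-a_+^2}{\omega_0}=\delta^\sigma\Big(1+\frac32\sigma(1-y^2)\Big)\le e^{\sigma f},\qquad f=\log\delta+\frac32(1-y^2).
\]
Regard $y=\frac\delta2+\sqrt{(4-\delta^2)/12}$, $x=y-\delta\ge0$ and $f$ as functions of $\delta\in(0,1]$. Then $3(x+y)y'=y+2x$, and
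\[
\delta f'=1-y\,\frac{(y-x)(y+2x)}{x+y}\ge1-y^2\ge0 .
\]
Hence $f\le f(1)=0$.

(b) We have $a_-^2<\theta\lambda$, so $(1-\theta)\lambda<\omega_0=(1-3\theta)k$. This means $\lambda/k<1-\gamma$. With $\eta=1-\gamma$, it follows that $\delta<e^{-\gamma/\sigma}=e^{-\eta}$. The function $(1+e^{-\eta})^2(1+\eta)$ is nonincreasing on $[0,1]$, since $e^\eta\le1+2\eta$ there. Therefore $(1+\delta)^2<4/(2-\gamma)$. Also $3y-\delta=2y+x=\sqrt{4-3x^2}\le2$. Consequently
\[
2a_+d'(\lambda)=\frac{2-\gamma}{2+\gamma}\,3y\delta\le\frac{2-\gamma}{2+\gamma}\big((1+\delta)^2-1\big)<1 .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{teo1}, \ref{teo2}}

We begin with the energy of a core surrounded by a distant ring. Given $\nu\in\R$ and an exponentially decaying $W$, put $H(t)=\frac12\int_{-\infty}^tW^2$ and
\begin{align*}
E_1(\nu,W)&=\int_\R\Big[-(\nu H+tH^2)W^2+\gamma t\frac{|W|^{p+1}}{p+1}\Big]dt,\\
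E_2(\nu,W)&=\int_\R\Big[\Big(\frac{\nu^2}2-\frac18+2\nu tH+\frac32t^2H^2\Big)W^2-\frac{\gamma(\gamma+1)}2t^2\frac{|W|^{p+1}}{p+1}\Big]dt .
\end{align*}
For $W=w_k$ we have $H=d_0F$, and by \eqref{z}
\begin{equation}\label{E12}
E_1(\nu,w_k)=-d_0^2(\nu+z),\qquad E_2(\nu,w_k)=d_0(\nu^2+2\nu z+\kappa).
\end{equation}

\begin{lemma}\label{expansion}
Let $\rho\ge1$, let $v\in\CH$ be supported in $[0,\rho/2]$, and let $W\in H^1(\R)$ be supported in $[-\rho/2,\rho/2]$. Assume $M(v)\le C_0$ and $|W(t)|\le C_0e^{-|t|/C_0}$. If $u(r)=v(r)+\sqrt{\rho/r}\,W(r-\rho)$ and $\nu=N-M(v)$, then
\[
I_\omega(u)=I_\omega(v)+\rho J_\omega(W)+E_1(\nu,W)+\rho^{-1}E_2(\nu,W)+O(\rho^{-2}),
\]
where the constant in the error depends only on $C_0,p,N$.
\end{lemma}

\begin{proof}
For $r=\rho+t\ge\rho/2$ we have $h_u(r)-N=\rho H(t)-\nu$. Set $\e=1/\rho$. After an integration by parts in the gradient term, $I_\omega(u)-I_\omega(v)$ equals
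\[
\rho\int_\R\Big[\frac{|W'|^2+\omega W^2}2+\frac{(H-\e\nu)^2-\e^2/4}{2(1+\e t)^2}W^2-\frac{|W|^{p+1}}{(p+1)(1+\e t)^\gamma}\Big]dt .
\]
We expand the bracket to second order in $\e$ and use $\frac12\int H^2W^2=\frac1{24}(\int W^2)^3$. Since $|\e t|\le\frac12$ on the support of $W$, the remainder is at most $C\e^3(1+|t|^3)W^2$.
\end{proof}

Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$.

\begin{proposition}\label{curve}
There is a continuous curve $[\rho_0,\infty)\ni\rho\mapsto\Psi_\rho\in\CH$ of nonnegative functions such that $I_{\omega_0}(\Psi_\rho)<\ell$ for all $\rho\ge\rho_0$, and
\[
I_{\omega_0}(\Psi_\rho)\to\ell,\qquad M(\Psi_\rho)\to\infty\qquad\text{as }\rho\to\infty .
\]
\end{proposition}

\begin{proof}
Let $v\ge0$ minimize $I_k$, with the choice $v=0$ if $\min I_k=0$, and let $\nu=N-M(v)$. By Lemmas \ref{mass} and \ref{constants},
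\begin{equation}\label{cases}
\text{either}\quad\nu\ge0,\qquad\text{or}\quad\nu<-\tfrac32\ \text{ and }\ \gamma>\tfrac12 .
\end{equation}
For $W(t)=e^{(\alpha+\beta)/2}w_k(e^\beta t)$ with $\alpha,\beta$ small, \eqref{rel}, \eqref{k} and \eqref{z} give
\begin{align*}
J_{\omega_0}(W)&=\frac{d_0^3}3e^\alpha\Big[e^{2\alpha}+e^{2\beta}-2-\frac2\gamma\big(e^{\gamma(\alpha+\beta)}-1\big)\Big]\\
&=\frac{d_0^3}3\big[(1-\gamma)(\alpha+\beta)^2+(\alpha-\beta)^2\big]+O(|\alpha|^3+|\beta|^3),\\
E_1(\nu,W)&=-d_0^2\big(\nu e^{2\alpha}+ze^{3\alpha-\beta}\big)\\
&=-d_0^2\big[\nu+z+(\nu+z)(\alpha+\beta)+(\nu+2z)(\alpha-\beta)\big]+O(\alpha^2+\beta^2).
\end{align*}
We choose
\[
\alpha+\beta=\frac{3(\nu+z)}{2(1-\gamma)d_0\rho},\qquad\alpha-\beta=\frac{3(\nu+2z)}{2d_0\rho},
\]
\[
\Psi_\rho(r)=\chi\Big(\frac r\rho\Big)v(r)+\sqrt{\frac\rho r}\,\chi\Big(\frac{r-\rho}\rho\Big)W(r-\rho).
\]
Then $M(\Psi_\rho)/\rho\to d_0$. The functions $v$, $W$ and their derivatives decay exponentially (for $v$, by Lemma \ref{apriori}), so the cut-offs produce exponentially small errors. By \eqref{k},
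\[
I_{\omega_0}(v)-d_0^2(\nu+z)=I_k(v)-d_0^2(N+z)=\ell .
\]
Hence Lemma \ref{expansion} and \eqref{E12} yield $I_{\omega_0}(\Psi_\rho)=\ell+d_0\Theta/\rho+o(1/\rho)$, where
\[
\Theta=\kappa+\nu^2+2\nu z-\frac{3(\nu+z)^2}{4(1-\gamma)}-\frac34(\nu+2z)^2 .
\]
It remains to see that $\Theta<0$, for which we use Lemma \ref{constants}. In the first case of \eqref{cases}, from $\frac1{1-\gamma}\ge1$,
\[
\Theta\le\kappa-\frac12\nu^2-\frac52\nu z-\frac{15}4z^2<0 .
\]
In the second case, from $\frac1{1-\gamma}\ge2$,
\[
\Theta\le\kappa-\frac{13}{36}\nu^2-\frac92\Big(z+\frac49\nu\Big)^2\le\frac{19}{24}-\frac{13}{16}<0 .\qedhere
\]
\end{proof}

We now study unbounded sequences of solutions. In the next two results, $u_n$ is a positive solution with frequency $\omega_n\to\omega>0$, and $h_n,a_n,V_n,Z_n$ refer to $u_n$. For $r\in Z_n$ we set $g_n(r)=\dist(r,Z_n\setminus\{r\})\in[0,\infty]$.

\begin{lemma}\label{ring}
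Let $r_n\in Z_n$, $r_n\to\infty$. Along a subsequence $g_n(r_n)\to\infty$, and there are $\lambda>0$, $a_-\ge0$ such that, locally uniformly in $t$,
\[
V_n(r_n+t)\to\lambda,\qquad u_n(r_n+t)\to w_\lambda(t),\qquad a_n(r_n+t)\to a_-+\frac12\int_{-\infty}^tw_\lambda^2 .
\]
If $\liminf g_n(r_n)/r_n>0$, then $(\lambda,a_-,a_+)$ is balanced, where $a_+=a_-+d(\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{V'} and \eqref{decay}, $|V_n'|\le C/r$ for $r\ge1$. So, along a subsequence, $V_n(r_n+\cdot)$ tends to a constant $\lambda\ge\omega$, and $u_n(r_n+\cdot)$ tends in $C^2_{loc}$ to a solution $U\ge0$ of $-U''+\lambda U=U^p$ with $U(0)>0=U'(0)$. Since $a_n'=u_n^2/2-a_n/r$ and $-N/r\le a_n\le C$, we may also assume $a_n(r_n+\cdot)\to a$, with $a'=U^2/2$ and $0\le a\le C$. Thus $U\in L^2(\R)$, and so $U=w_\lambda$. The only critical point of $w_\lambda$ is $0$, and it is nondegenerate. Hence $g_n(r_n)\to\infty$.

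By \eqref{eq} and \eqref{V'},
\[
\Big(\frac12|u_n'|^2-\frac12V_nu_n^2+\frac{u_n^{p+1}}{p+1}\Big)'=\frac{a_n^2u_n^2-|u_n'|^2}r .
\]
Suppose $g_n(r_n)\ge2\e r_n$ with $0<\e<\frac12$. Then $u_n+|u_n'|\le Ce^{-c|r-r_n|}$ for $|r-r_n|\le\e r_n$. We integrate over this interval, multiply by $r_n$ and let $n\to\infty$. This gives $\int_\R|w_\lambda'|^2=\int_\R a^2w_\lambda^2$, that is, $2\theta\lambda d(\lambda)=\frac23(a_+^3-a_-^3)$. Dividing by $d(\lambda)=a_+-a_-$ ends the proof.
\end{proof}

\begin{proposition}\label{dichotomy}
If $\|u_n\|\to\infty$, then along a subsequence one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item There are $\varphi_n\in\CH$ with $M(\varphi_n)\le CM(u_n)$ and
\[
\max_{|s|\le1}I_{\omega_n}''(u_n+s\varphi_n)[\varphi_n,\varphi_n]\to-\infty .
\]
\item We have $\omega=\omega_0$, and there are $\rho_n\to\infty$ such that $u_n(\rho_n+\cdot)\to w_k$ locally uniformly and
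\begin{equation}\label{onering}
u_n(r)+|u_n'(r)|\le C\big(e^{-cr}+e^{-c|r-\rho_n|}\big)\quad\text{for }r\ge1 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho_n=\max Z_n$. If $\rho_n$ were bounded along a subsequence, we would have $u_n\le Ce^{-cr}$, and $\|u_n\|$ would be bounded by \eqref{poho} and Lemma \ref{basic}(b). So $\rho_n\to\infty$. Let $(\lambda,a_-,a_+)$ be given by Lemma \ref{ring} at $\rho_n$. The point $\rho_n$ is isolated in $Z_n$, so we can define $\rho_n'=\max\big((Z_n\setminus\{\rho_n\})\cup\{0\}\big)$. Up to a subsequence, there are three cases. We write
\[
Q_\lambda(\zeta)=\int_\R\big(|\zeta'|^2+\lambda\zeta^2-pw_\lambda^{p-1}\zeta^2\big).
\]

\medskip
\textbf{Case 1:} $\rho_n'$ is bounded.

Then \eqref{onering} follows from \eqref{decay}. It implies $h_n(\rho_n-t)\le C+C\rho_ne^{-ct}$ for $0<t<\rho_n$, so $a_-=0$. The triple is balanced, hence $d(\lambda)^2=3\theta\lambda$, that is, $\lambda=k$ and $a_+=d_0$. Evaluate \eqref{V} at $\rho_n+t$, and let first $n\to\infty$ and then $t\to\infty$. We get $\omega=k-d_0^2=\omega_0$, so (B) holds.

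\medskip
\textbf{Case 2:} $\rho_n'\to\infty$, and both $g_n(\rho_n)/\rho_n$ and $g_n(\rho_n')/\rho_n'$ stay away from $0$.

Now $(\lambda,a_-,a_+)$ is balanced, and so is the triple $(\lambda',a_-',a_+')$ obtained at $\rho_n'$. By \eqref{V} and \eqref{decay}, for fixed $t>0$ and large $n$,
\[
\big|(V_n-a_n^2)(\rho_n'+t)-(V_n-a_n^2)(\rho_n-t)\big|\le C\int_{\rho_n'+t}^{\rho_n-t}u_n^2\,dr\le Ce^{-ct}.
\]
Hence $\lambda-a_-^2=\lambda'-(a_+')^2$. Lemma \ref{algebra}(a), applied to the inner triple, shows that this number is at most $\omega_0$. Then Lemma \ref{algebra}(b) gives $2a_+d'(\lambda)<1$.

Let $r_n=\rho_n$ and $\varphi_n=\zeta(\cdot-r_n)$, with $\zeta\in C_c^\infty(\R)$. The integral $\int_0^rsu_n\varphi_n\,ds$ vanishes to the left of the support of $\varphi_n$, is $O(r_n)$ everywhere, and equals $r_n(\int w_\lambda\zeta+o(1))$ to the right of the support. Moreover $a_n(r_ns)\to a_+/s$ for $s>1$, by \eqref{decay}. So \eqref{second} and dominated convergence give
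\[
r_n^{-1}I_{\omega_n}''(u_n)[\varphi_n,\varphi_n]\to Q_\lambda(\zeta)+2a_+\Big(\int_\R w_\lambda\zeta\Big)^2 .
\]
The function $\zeta_0=\partial_\lambda w_\lambda$ satisfies $-\zeta_0''+\lambda\zeta_0-pw_\lambda^{p-1}\zeta_0=-w_\lambda$ and $\int w_\lambda\zeta_0=d'(\lambda)>0$. At $\zeta_0$ the right side is therefore $d'(\lambda)(2a_+d'(\lambda)-1)<0$. By density we can choose $\zeta\in C_c^\infty(\R)$ so that, for large $n$,
\begin{equation}\label{neg}
I_{\omega_n}''(u_n)[\varphi_n,\varphi_n]\le-cr_n .
\end{equation}

\medskip
\textbf{Case 3:} $\rho_n'\to\infty$, and one of the two quotients tends to $0$.

Then there are $r_n'<r_n$ in $Z_n$ with $r_n\to\infty$ and $r_n'/r_n\to1$. By Lemma \ref{ring}, $r_n-r_n'\to\infty$. Since $|V_n'|\le C/r$, the limit profiles at $r_n$ and $r_n'$ are the same function $w_\mu$. As $Q_\mu(w_\mu)<0$, there is $\zeta\in C_c^\infty(\R)$ with $Q_\mu(\zeta)<0$. Take $\varphi_n=\zeta(\cdot-r_n)-\zeta(\cdot-r_n')$. The integral $\int_0^rsu_n\varphi_n\,ds$ is $O(r_n)$ on an interval of length $o(r_n)$ around $r_n$, zero before it, and $o(r_n)$ after it. So the last term of \eqref{second} is $o(r_n)$, while the first one is $r_n(2Q_\mu(\zeta)+o(1))$. Again \eqref{neg} holds.

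\medskip
We finish by showing that (A) holds in Cases 2 and 3. The functions $\varphi_n$ are uniformly bounded, and their supports have bounded measure and lie in $[r_n/2,2r_n]$. Thus $M(\varphi_n)\le Cr_n\le CM(u_n)$, by Lemma \ref{ring}. Replace $u_n$ by $u_n+s\varphi_n$, with $|s|\le1$. On $[r_n/2,\infty)$, this changes $a_n$ by at most $C|s|r_n/r$, the potential $V_n$ by at most $C|s|$, and the inner integral in \eqref{second} by at most $C|s|r_n$. Hence \eqref{second} changes by at most $Cr_n|s|^{\min\{1,p-1\}}$. By \eqref{neg}, (A) holds after multiplying $\varphi_n$ by a small constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
By Proposition \ref{curve}, the lower limit in (i) is at most $\ell$. For the opposite inequality, take $y_n\in\CH$ with $\|y_n\|\to\infty$ and $I_{\omega_0}(y_n)\to\ell'<\infty$. We must show that $\ell'\ge\ell$.

\medskip
\textbf{Step 1:} Replacing $y_n$ by solutions.

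By Lemma \ref{basic}(b), $M_n:=M(y_n)\to\infty$. Recall from \cite{PR,JPR} that $\inf I_{\omega_0}>-\infty$. Fix $A>4(\sup_nI_{\omega_0}(y_n)-\inf I_{\omega_0})$ and consider
\[
\Phi_n(u)=I_{\omega_0}(u)+A\Big(\frac{M(u)}{M_n}-1\Big)^2=I_{\omega_0-2A/M_n}(u)+A\frac{M(u)^2}{M_n^2}+A .
\]
For large $n$ this functional is weakly lower semicontinuous, and it is coercive by Lemma \ref{basic}(b). Let $u_n\ge0$ be a minimizer. From $\Phi_n(u_n)\le I_{\omega_0}(y_n)$ we get
\[
I_{\omega_0}(u_n)\le I_{\omega_0}(y_n),\qquad\tfrac12M_n\le M(u_n)\le\tfrac32M_n .
\]
So $\|u_n\|\to\infty$, and $u_n$ is a positive solution with frequency
\[
\omega_n=\omega_0+\frac{2A}{M_n}\Big(\frac{M(u_n)}{M_n}-1\Big)\to\omega_0 .
\]
Since $\Phi_n''(u_n)\ge0$, for every $\varphi\in\CH$
\[
I_{\omega_n}''(u_n)[\varphi,\varphi]\ge-\frac{2A}{M_n^2}\Big(\ip u_n\varphi\,r\,dr\Big)^2\ge-\frac{8A\,M(u_n)M(\varphi)}{M_n^2}.
\]
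This excludes alternative (A) of Proposition \ref{dichotomy}. Thus (B) holds along a subsequence.

\medskip
\textbf{Step 2:} The energy of $u_n$.

Define
\[
v_n(r)=\chi(r/\rho_n)u_n(r),\qquad W_n(t)=\sqrt{1+t/\rho_n}\;\chi(t/\rho_n)\,u_n(\rho_n+t).
\]
By \eqref{onering} and $u_n\le C$, these functions satisfy the hypotheses of Lemma \ref{expansion} with a fixed $C_0$. Also by \eqref{onering}, replacing $u_n$ with $v_n+\sqrt{\rho_n/r}\,W_n(r-\rho_n)$ changes the energy by $o(1)$. Since $W_n\to w_k$ pointwise, dominated convergence, \eqref{E12} and \eqref{J>0} give
\begin{align*}
I_{\omega_0}(u_n)&=I_{\omega_0}(v_n)+\rho_nJ_{\omega_0}(W_n)-d_0^2\big(N-M(v_n)+z\big)+o(1)\\
&\ge I_k(v_n)-d_0^2(N+z)+o(1)\ge\ell+o(1).
\end{align*}
Hence $\ell'\ge\ell$, and (i) is proved.

\medskip
\textbf{Step 3:} Attainment of the infimum.

Proposition \ref{curve} gives $\inf I_{\omega_0}<\ell$. By (i), minimizing sequences are bounded, and by Lemma \ref{basic}(c) they are relatively compact. If $u$ is a minimizer, so is $|u|$. Its energy is negative, so it is a positive solution.
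\end{proof}

Theorem \ref{teo2} rests on the following mountain-pass principle, which holds at every frequency below the threshold.

\begin{proposition}\label{mp}
Let $\omega\in(0,\omega_0)$, and let $g_0:[0,\infty)\to\CH$ be continuous, with $e=g_0(0)\ge0$ and $\inf I_\omega\circ g_0=-\infty$. Suppose that $b:=\inf_{\|u\|=R}I_\omega(u)>I_\omega(e)$ for some $R>\|e\|$. Then \eqref{eq} has a solution $u\ge0$ with $b\le I_\omega(u)\le\sup I_\omega\circ g_0$.
\end{proposition}

\begin{proof}
Fix $L$ such that $I_\tau>-L$ on $\{\|u\|\le R\}$ for all $\tau\ge0$, and $T$ such that $I_\omega(g_0(T))<-L$. For $\tau$ in a small compact interval $\Lambda$ centered at $\omega$, set
\[
\mathcal P_\tau=\{g\in C([0,1],\CH):g(0)=e,\ I_\tau(g(1))<-L\},\qquad c_\tau=\inf_{g\in\mathcal P_\tau}\max I_\tau\circ g .
\]
The map $\tau\mapsto c_\tau$ is nondecreasing, and every path in $\mathcal P_\tau$ crosses the sphere of radius $R$. Hence
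\begin{equation}\label{levels}
b+o(1)\le c_\tau\le\max_{[0,T]}I_\omega\circ g_0+o(1)\qquad\text{as }\tau\to\omega ,
\end{equation}
and we may assume $c_\tau>I_\tau(e)$ on $\Lambda$. Let $A=2(L+\sup_\Lambda c_\tau)>0$. Define $\mathcal G_\tau$ as the set of those $u\in\CH$ for which some $\varphi\in\CH$ satisfies
\[
I_\tau''(u+s\varphi)[\varphi,\varphi]<-A\quad\text{for all }s\in[-1,1].
\]
This set is open. Given such $u$ and $\varphi$, we can choose the sign of $\varphi$ so that $I_\tau'(u)\varphi\le0$. Then $I_\tau(u+s\varphi)\le I_\tau(u)-As^2/2$ for $s\in[0,1]$. If $I_\tau(u)<c_\tau$, this segment stays below $c_\tau$ and ends below $-L$. By the definition of $c_\tau$,
\begin{equation}\label{nopath}
\text{no path in }\{I_\tau<c_\tau\}\text{ joins }e\text{ to }\mathcal G_\tau\cup\{I_\tau<-L\}.
\end{equation}

\medskip
\textbf{Step 1:} If the derivative $c_\tau'$ exists at an interior point $\tau$ of $\Lambda$, then $I_\tau$ has a critical point $u\ge0$ at level $c_\tau$ with $u\notin\mathcal G_\tau$.

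We start as in \cite{Struwe,Jeanjean}. Let $B=c_\tau'+2$. For small $\e>0$ there is $g_\e\in\mathcal P_{\tau+\e}\subset\mathcal P_\tau$ with
\[
I_\tau\circ g_\e\le I_{\tau+\e}\circ g_\e\le c_\tau+B\e .
\]
Taking absolute values, we may assume $g_\e(t)\ge0$. If $I_\tau(g_\e(t))\ge c_\tau-\e$, then $M(g_\e(t))\le B+1$. By Lemma \ref{basic}(b), such points satisfy $\|g_\e(t)\|\le R_1$, with $R_1$ independent of $\e$.

Let $\mathcal K$ be the set of nonnegative critical points of $I_\tau$ at level $c_\tau$ with norm at most $R_1$. It is compact, possibly empty. Suppose, for contradiction, that $\mathcal K\subset\mathcal G_\tau$. Choose $\delta>0$ such that $\dist(e,\mathcal K)>\delta$ and the closed $2\delta$-neighborhood of $\mathcal K$ lies in $\mathcal G_\tau$. Put
\[
S=\{u\ge0:\ \|u\|\le R_1,\ \dist(u,\mathcal K)\ge\delta\}.
\]
By Lemma \ref{basic}(c), there is $\eta\in(0,\delta)$ such that $\|I_\tau'(u)\|\ge\eta$ whenever $\dist(u,S)\le2\eta$ and $|I_\tau(u)-c_\tau|\le\eta$. For small $\e$, the quantitative deformation lemma \cite[Lemma 2.3]{Willem} then provides a continuous map $\Pi:\CH\to\CH$ such that $\Pi(e)=e$ and
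\begin{gather*}
\|\Pi(u)-u\|\le\eta,\quad I_\tau(\Pi(u))\le I_\tau(u)\quad\text{for all }u,\\
I_\tau(\Pi(u))\le c_\tau-B\e\quad\text{if }u\in S\text{ and }I_\tau(u)\le c_\tau+B\e .
\end{gather*}
Let $t_1$ be the first time at which $\dist(g_\e(t),\mathcal K)=\delta$, and $t_1=1$ if there is none. For $t\le t_1$, either $I_\tau(g_\e(t))<c_\tau-\e$ or $g_\e(t)\in S$. So $\Pi\circ g_\e$ maps $[0,t_1]$ into $\{I_\tau<c_\tau\}$. Its endpoint is within $2\delta$ of $\mathcal K$, or else has energy below $-L$. This contradicts \eqref{nopath}.

\medskip
\textbf{Step 2:} Passing to the limit.

A monotone function is differentiable almost everywhere. So Step 1 gives $\omega_n\to\omega$ and solutions $u_n\ge0$ at level $c_{\omega_n}$, with $u_n\notin\mathcal G_{\omega_n}$. Suppose that $\|u_n\|\to\infty$ along a subsequence. Since $\omega\ne\omega_0$, alternative (A) of Proposition \ref{dichotomy} holds. As $A$ does not depend on $n$, this puts $u_n$ in $\mathcal G_{\omega_n}$ for some large $n$, a contradiction. Thus $u_n$ is a bounded Palais-Smale sequence for $I_\omega$, and we conclude by Lemma \ref{basic}(c) and \eqref{levels}.
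\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
\textbf{Proof of (i).} Let $u\ne0$ be a solution, and $P=\ip|u|^{p+1}r\,dr$. Testing \eqref{eq} with $u$ and using $V\ge\omega$, we get $\omega\ip u^2r\,dr<P$. By \eqref{ineq} and \eqref{poho}, $\ip u^4r\,dr\le\frac{2(p-1)}{p+1}P$. H\"older's inequality gives
\[
P\le\Big(\ip u^2r\,dr\Big)^{1-\gamma}\Big(\ip u^4r\,dr\Big)^\gamma<\omega^{\gamma-1}\Big(\frac{2(p-1)}{p+1}\Big)^\gamma P .
\]
Hence $\omega<\big(\frac{2(p-1)}{p+1}\big)^\sigma$, and $\sigma=\frac{p-1}{3-p}$.

\medskip
\textbf{Proof of (ii).} For $\omega<\omega_0$, the curve of Proposition \ref{curve} satisfies
\begin{equation}\label{down}
I_\omega(\Psi_\rho)=I_{\omega_0}(\Psi_\rho)-(\omega_0-\omega)M(\Psi_\rho)<\ell,\qquad I_\omega(\Psi_\rho)\to-\infty .
\end{equation}
Let $g_0$ be the segment from $0$ to $\Psi_{\rho_0}$, followed by that curve. By Lemma \ref{basic}(a), Proposition \ref{mp} applies with $e=0$, a small $R$ and $b>0$. It gives a positive solution $u_1$ with $I_\omega(u_1)>0$.

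\medskip
\textbf{Proof of (iii).} Let $e=\Psi_{\rho_0}$, and fix $b_0$ with $I_{\omega_0}(e)<b_0<\ell$. By Theorem \ref{teo1}(i), there is $R>\|e\|$ with $\inf_{\|u\|=R}I_{\omega_0}>b_0$. Hence there is $\hat\omega\in(0,\omega_0)$ such that
\[
I_\omega(e)<b_0<\inf_{\|u\|=R}I_\omega(u)\qquad\text{for all }\omega\in(\hat\omega,\omega_0).
\]
For such $\omega$, the minimum of $I_\omega$ on $\{\|u\|\le R\}$ is attained at an interior point $u_2\ge0$. Proposition \ref{mp}, with $g_0(t)=\Psi_{\rho_0+t}$, gives another solution $u_3\ge0$. By \eqref{down},
\[
I_\omega(u_2)<b_0<I_\omega(u_3)\le\ell<0<I_\omega(u_1).
\]
So $u_1,u_2,u_3$ are three distinct positive solutions.
\end{proof}

\end{document}
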